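# UTILITY MAXIMIZATION WITH A STOCHASTIC CLOCK AND A RANDOM ENDOWMENT THAT CANNOT BE SUPERHEDGED

Claude

*Autonomous unpublished manuscript*

We solve the problem of optimal consumption under a stochastic clock in a general semimartingale market, without assuming that the random endowment has a finite upper hedging price. An optimal plan exists, and survives bounded changes of the discount factor, if and only if the value function grows sublinearly when wealth and endowment are scaled together. For continuous prices this reduces to the Kramkov–Schachermayer condition for the problem without endowment. With jumps it does not: for every unbounded utility of asymptotic elasticity one, we construct a market in which the dual value function is finite everywhere and no optimizer exists.

**1. Introduction.** A random endowment in an incomplete market has two prices. The upper hedging price is the cost of dominating it, and the lower hedging price is the most that can be borrowed against it. The agent who receives the endowment cares about the second, and the first is often infinite. For instance, if the stock and the rate of labor income are imperfectly correlated geometric Brownian motions, a change of martingale measure gives the income an arbitrarily large drift, so no portfolio dominates it. Yet the general duality theory for utilities on $(0,\infty)$ rests on a finite upper hedging price.

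That theory was developed without endowment by Kramkov and Schachermayer (1999). In their 2003 paper they showed that its standard conclusions hold exactly when the dual value function is finite, and Mostovyi (2015) extended this to stochastic clocks. Bounded endowments were treated by Cvitanić, Schachermayer and Wang (2001) and Karatzas and Žitković (2003), and superhedgeable ones by Hugonnier and Kramkov (2004). Theorem 4.2 of Žitković (2005) covers a general clock, locally bounded prices, a reasonably elastic utility and a nonnegative superhedgeable endowment. The strongest results we know are those of Mostovyi (2017), who removed local boundedness and replaced reasonable elasticity by finiteness of the value functions, and of Mostovyi and Sîrbu (2020), who added borrowing constraints. Both require the absolute value of the endowment to be superhedgeable. Rásonyi (2017) admits some endowments that are not, but for utilities finite on the whole real line.

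We go beyond these results in four ways, without considering borrowing constraints.

First, we establish duality for every endowment of finite *lower* hedging price, with no growth condition on the utility. All maximizing sequences converge to the same plan. The utility lost in the limit is at most the asymptotic slope $\rho$ of the value function as wealth and endowment are scaled together (Theorem 4.1).

Second, we show that $\rho=0$ is necessary as well as sufficient for existence, if existence is to survive bounded changes of the discount factor (Theorem 4.2). We have not seen this statement even in the case of no endowment.

Third, we prove that for continuous prices the Kramkov–Schachermayer condition *without* endowment implies $\rho=0$, for every endowment that leaves the value finite (Theorem 4.3).

Finally, we show that this fails with jumps. Even finiteness of the dual value function *with* the endowment does not give an optimizer (Theorem 5.1).

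Several tools are borrowed. The portfolio class is that of Delbaen and Schachermayer (1998), and the use of the quantity of endowment as a variable is due to Hugonnier and Kramkov (2004). The truncated minimax argument, the use of disjoint sets to detect a failure of uniform integrability, and the use of almost linear stretches of a utility in counterexamples come from Kramkov and Schachermayer (1999, 2003). Theorem 4.2 is an analogue of James's weak compactness theorem, which Jouini, Schachermayer and Touzi (2006) applied to risk measures.

Section 2 sets up the market and the problem, and Section 3 introduces the dual domain and the asymptotic slope. Section 4 states the main results, Section 5 contains the counterexample, and the Appendix proves the theorems of Section 4.

## 2. The financial market and the optimization problem.

2.1. *The stock-price process.* Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\mathbb P)$ satisfy the usual conditions, with $\mathcal F_0$ trivial and $\mathcal F=\mathcal F_T$. The discounted prices form a $d$-dimensional semimartingale $S$, not necessarily locally bounded. We write $\mathcal M$ for the convex set of equivalent $\sigma$-martingale measures.

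2.2. *The endowment and absence of arbitrage.* Only the total endowment matters when borrowing is allowed. It is a real random variable $\mathcal E$ of arbitrary sign. Put
$$\mathcal Q=\{\mathbb Q\in\mathcal M:\mathbb E^{\mathbb Q}[\mathcal E^+]<\infty\},\qquad \mathcal L=\inf_{\mathbb Q\in\mathcal Q}\mathbb E^{\mathbb Q}[\mathcal E].$$

ASSUMPTION 2.1. The lower hedging price $\mathcal L$ is finite.

Thus $\mathcal Q$ is nonempty and convex, and $\mathcal E$ is integrable under each of its elements. Nothing is lost by this assumption: the budget inequalities (2.1) below are void if $\mathcal L=+\infty$, and cannot be met for $q>0$ if $\mathcal L=-\infty$.

2.3. *Portfolios and consumption.* Let $w=1+\mathcal E^+$. Following Delbaen and Schachermayer (1998), we call a predictable $S$-integrable process $H$ *$w$-admissible* if, for some constant $k$,
$$(H\cdot S)_t\ge -k\,\mathbb E^{\mathbb Q}[w\mid\mathcal F_t]\qquad\text{for all }t\in[0,T],\ \mathbb Q\in\mathcal Q .$$
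For bounded $\mathcal E$ this is ordinary admissibility. A $\sigma$-martingale bounded below by a martingale is a supermartingale [Ansel and Stricker (1994)]. Hence $H\cdot S$ is a supermartingale under every $\mathbb Q\in\mathcal Q$.

The *stochastic clock* $\kappa$ is a nondecreasing càdlàg adapted process with $\kappa_0=0$, $\kappa_T\le1$ and $\mathbb P[\kappa_T>0]>0$. A *plan* is an optional process $c\ge0$, and $C_t=\int_0^tc\,d\kappa$ is its cumulative consumption. For $x\in\mathbb R$ and $q\ge0$, let $\mathcal A(x,q)$ be the set of plans for which
$$x+(H\cdot S)_T+q\mathcal E\ge C_T\qquad\text{for some $w$-admissible }H.$$
We abbreviate $\mathcal A(x)=\mathcal A(x,1)$.

REMARK 2.1. The acceptable portfolios of the earlier literature have superhedgeable losses, and are too few here. Suppose that an unbounded $\mathcal E\ge0$ with $\mathbb E[\log(1+\mathcal E)]<\infty$ is revealed while the stock stands still, and that the stock then moves by $\pm1$ with probabilities $3/4$ and $1/4$. A logarithmic investor holds $(x+\mathcal E)/2$ shares. Bounded positions approximate her utility, but her loss cannot be superhedged.

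2.4. *A characterization of financeable plans.*

PROPOSITION 2.2. *A plan $c$ belongs to $\mathcal A(x,q)$ if and only if*
$$\mathbb E^{\mathbb Q}[C_T]\le x+q\,\mathbb E^{\mathbb Q}[\mathcal E]\qquad\text{for all }\mathbb Q\in\mathcal Q.\tag{2.1}$$

PROOF. Necessity follows from the supermartingale property. For sufficiency we use the following superhedging theorem [Delbaen and Schachermayer (1998), Section 5]. Let $\bar w\ge1$ dominate $\sup_t|(\varphi\cdot S)_t|$ for some bounded predictable $\varphi>0$, and suppose that $\bar{\mathcal Q}=\{\mathbb Q\in\mathcal M:\mathbb E^{\mathbb Q}[\bar w]<\infty\}$ is nonempty. If $g\ge-\bar w$ and $\sup_{\bar{\mathcal Q}}\mathbb E^{\mathbb Q}[g]\le x$, then $g\le x+(H\cdot S)_T$ for some $\bar w$-admissible $H$. Here $\bar w$-admissibility is defined with $\bar{\mathcal Q}$ in place of $\mathcal Q$.

Choose a sequence $(\mathbb Q_n)$ in $\mathcal Q$ such that, for all $t$ in a countable dense set containing $T$,
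$$\inf_n\mathbb E^{\mathbb Q_n}[w\mid\mathcal F_t]=\operatorname*{ess\,inf}_{\mathbb Q\in\mathcal Q}\mathbb E^{\mathbb Q}[w\mid\mathcal F_t].$$
We construct one $\varphi$ with $\varphi\cdot S\in\mathcal H^1(\mathbb Q_n)$ for all $n$. For each $n$ there is a predictable $\varphi_n>0$ with $\varphi_n\cdot S\in\mathcal H^1(\mathbb Q_n)$. Let $[S]=\sum_i[S^i,S^i]$, and define a finite measure on predictable sets by
$$\nu(D)=\mathbb E\Big[(1+[S]_T)^{-1}\int_0^T\mathbf 1_D\,d[S]\Big].$$
Pick $\varepsilon_{n,k}>0$ with $\nu(\varphi_n<\varepsilon_{n,k})\le2^{-n-k}$, and set $D_k=\bigcap_n\{\varphi_n\ge\varepsilon_{n,k}\}$. The complement $D_0$ of $\bigcup_{k\ge1}D_k$ is $\nu$-null, and the numbers $h_{n,k}=\mathbb E^{\mathbb Q_n}[(\int\mathbf 1_{D_k}d[S])^{1/2}]$ are finite. By the Minkowski and Davis inequalities, we may take
$$\varphi=\mathbf 1_{D_0}+\sum_{k\ge1}\frac{2^{-k}}{1+\max_{n\le k}h_{n,k}}\,\mathbf 1_{D_k}.$$

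Now let $\bar w=(1+q)w+\sup_t|(\varphi\cdot S)_t|$ and $g=C_T-q\mathcal E$. Then $\mathbb Q_n\in\bar{\mathcal Q}\subseteq\mathcal Q$, so (2.1) and the quoted theorem provide a superhedge $H$. Its gains are a supermartingale under each $\mathbb Q_n$, with terminal value at least $-(|x|+q)w$. By the choice of $(\mathbb Q_n)$ and right continuity, $H$ is $w$-admissible. $\square$

2.5. *The utility functional and the primal problem.* A *utility random field* is a function $U(t,\omega,a)$, optional in $(t,\omega)$, that is strictly concave, increasing and $C^1$ in $a>0$, with $U'(0+)=\infty$ and $U'(\infty)=0$. We suppress $(t,\omega)$ and set $U(0)=U(0+)$. Let
$$\mathbf U(c)=\mathbb E\int_0^TU(c_t)\,d\kappa_t,$$
with $\mathbf U(c)=-\infty$ if the negative part is not integrable. The *primal problem* is
$$u(x,q)=\sup_{c\in\mathcal A(x,q)}\mathbf U(c),\qquad u(x)=u(x,1),\qquad u_0(x)=u(x,0).$$
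The function $u_0$ is the usual value function without endowment, because a $w$-admissible gains process that ends above $-x$ stays above $-x$.

ASSUMPTION 2.3. The function $u$ is finite on $\mathcal K=\{(x,q):q>0,\ x>-q\mathcal L\}$.

This holds if $u_0>-\infty$ on $(0,\infty)$ and $u(x)<\infty$ for one $x>-\mathcal L$, since $u$ is concave and $u(x,q)\ge u_0(x+q\mathcal L)$. In particular, it holds under the hypotheses of Žitković (2005).

REMARK 2.2. The bound $\kappa_T\le1$ is a normalization. For any finite clock, put $\zeta=(1+\kappa)^{-2}$ and replace $d\kappa$, $c$ and $U(a)$ by $\zeta\,d\kappa$, $c/\zeta$ and $U(\zeta a)/\zeta$.

## 3. The functional-analytic setup.

3.1. *Budget sets and the dual domain.* Define a finite measure $\mathbb P_\kappa$ on the optional sets by $\mathbb E_\kappa[f]=\mathbb E\int_0^Tf\,d\kappa$. The terms "a.e." and "in measure", and the spaces $\mathbb L^p$, refer to $\mathbb P_\kappa$. Write $\langle c,Y\rangle=\mathbb E_\kappa[cY]$, and let $Y^{\mathbb Q}>0$ be the density process of $\mathbb Q$. Since $\mathbb E^{\mathbb Q}[C_T]=\langle c,Y^{\mathbb Q}\rangle$ [Žitković (2005), Proposition 3.1],
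$$\mathcal A(x,q)=\{c\ge0:\langle c,Y^{\mathbb Q}\rangle\le x+q\,\mathbb E^{\mathbb Q}[\mathcal E]\text{ for all }\mathbb Q\in\mathcal Q\}.\tag{3.1}$$
These sets are convex, solid, closed and bounded in measure. Moreover, $\lambda\mathcal A(x,q)=\mathcal A(\lambda x,\lambda q)$ for $\lambda>0$, and $\mathcal A(x,q)$ contains the constant $x+q\mathcal L$ when this is nonnegative.

For $y>0$, the *dual domain* $\mathcal D(y)$ is the closure in $\mathbb L^0\times\mathbb R$ of the convex set $\{(yY^{\mathbb Q},y\mathbb E^{\mathbb Q}[\mathcal E]):\mathbb Q\in\mathcal Q\}$. By Fatou's lemma,
$$\langle c,Y\rangle\le xy+qr\qquad\text{for }c\in\mathcal A(x,q),\ (Y,r)\in\mathcal D(y).\tag{3.2}$$

3.2. *The asymptotic slope.* Call a set $\mathcal C$ of plans *regular* if it is convex, solid, bounded in measure, contains a positive constant, and the function $h(\lambda)=\sup_{c\in\mathcal C}\mathbf U(\lambda c)$ is finite for all $\lambda>0$. Then $h$ is concave and nondecreasing, so
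$$\rho(\mathcal C)=\lim_{\lambda\to\infty}h(\lambda)/\lambda\in[0,\infty)$$
exists, and $\rho(s\mathcal C)=s\rho(\mathcal C)$ for $s>0$. The sets $\mathcal A(x,q)$, $(x,q)\in\mathcal K$, are regular. We write
$$\rho(x)=\rho(\mathcal A(x))=\lim_{\lambda\to\infty}\frac{u(\lambda x,\lambda)}{\lambda},\qquad x>-\mathcal L.$$
Each of these sets is contained in a multiple of any other. Hence $\rho$ vanishes everywhere or nowhere.

PROPOSITION 3.1. *Let $\mathcal C$ be regular.*

1. *For each $\eta>0$ there is a strictly positive $b\in\eta\mathcal C$ with $U(b)\in\mathbb L^1$.*
2. *The family $\{U^+(c):c\in\mathcal C\}$ is bounded in $\mathbb L^1$, and*
$$\rho(\mathcal C)=\lim_{\delta\downarrow0}\ \sup\{\mathbb E_\kappa[U^+(c);A]:c\in\mathcal C,\ \mathbb P_\kappa[A]\le\delta\}.$$
3. *There are $c_n\in\mathcal C$ and disjoint optional sets $A_n$ with $\mathbb E_\kappa[U(c_n);A_n]\to\rho(\mathcal C)$.*
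4. *If $c_n,c\in\mathcal C$ and $c_n\to c$ in measure, then $\limsup_n\mathbf U(c_n)\le\mathbf U(c)+\rho(\mathcal C)$.*

PROOF. For part 1, add a small constant to an element of $\frac\eta2\mathcal C$ of finite utility. Fix such a $b$ for $\eta=1$. For $c\in\mathcal C$ we have $U(b+c)\ge\max(U(b),U(c))$, so $\mathbb E_\kappa[U^+(c)]\le h(2)+\|U(b)\|_1$.

Let $m$ be the limit in part 2. Choose $c_n$ and $A_n$ with $\mathbb P_\kappa[A_n]\to0$ and $\mathbb E_\kappa[U^+(c_n);A_n]\to m$. Along a subsequence, $\mathbb E_\kappa[U^+(c_n);\bigcup_{k>n}A_k]\le1/n$. After removing $\bigcup_{k>n}A_k$ and $\{U(c_n)\le0\}$ from $A_n$, the sets are disjoint and $\mathbb E_\kappa[U(c_n);A_n]\to m$. Then
$$h(N+1)\ge\mathbf U\Big(b+\sum_{n\le N}c_n\Big)\ge\sum_{n\le N}\mathbb E_\kappa[U(c_n);A_n]-\|U(b)\|_1,$$
so $\rho(\mathcal C)\ge m$.

Conversely, let $K\ge2$, $\lambda\ge1$ and $c\in\mathcal C$. Monotonicity on $\{c\le Kb\}$ and concavity on its complement give
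$$U(\lambda c)\le U^+(\lambda Kb)+|U(b)|+\frac{\lambda K}{K-1}\big(U^+(c)+|U(b)|\big)\mathbf 1_{\{c>Kb\}}.$$
As $s\to\infty$, the ratio $U^+(sb)/s$ tends to zero pointwise, and it is dominated by $|U(b)|+U(2b)-U(b)\in\mathbb L^1$. Therefore
$$\rho(\mathcal C)\le\frac K{K-1}\sup_{c\in\mathcal C}\mathbb E_\kappa\big[U^+(c)+|U(b)|;\ c>Kb\big].$$
Since $\mathcal C$ is bounded in measure, letting $K\to\infty$ yields $\rho(\mathcal C)\le m$. This proves parts 2 and 3.

For part 4, write $U(c_n)\le U(c_n)\wedge K+U^+(c_n)\mathbf 1_{\{U(c_n)>K\}}$. Apply Fatou's lemma to the first term and part 2 to the second, and let $K\to\infty$. $\square$

## 4. The dual optimization problem and the main results.

4.1. *The dual problem.* Let $V(z)=\sup_{a>0}[U(a)-az]$, $I=(U')^{-1}$ and $\mathbf V(Y)=\mathbb E_\kappa[V(Y)]$. For $(Y,r)\in\mathcal D(y)$ we have $\mathbf V(Y)\in(-\infty,\infty]$, since $V(Y)\ge U(b)-bY\in\mathbb L^1$ for $b$ as in Proposition 3.1. The *dual problem* is
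$$v(y)=\inf_{(Y,r)\in\mathcal D(y)}[\mathbf V(Y)+r],\qquad y>0.$$
By (3.2),
$$u(x,q)\le\mathbf V(Y)+xy+qr\qquad\text{for }(Y,r)\in\mathcal D(y).\tag{4.1}$$

4.2. *The main result.* Assumptions 2.1 and 2.3 are in force in all three theorems of this section.

THEOREM 4.1.

1. *The function $u$ is concave, finite and strictly increasing on $(-\mathcal L,\infty)$, and equals $-\infty$ on $(-\infty,-\mathcal L)$. For all $y>0$, $v(y)=\sup_x[u(x)-xy]$.*
2. *If $v(y)<\infty$, the dual problem has a unique solution $(\hat Y^y,\hat r^y)$.*
3. *Let $x>-\mathcal L$ and $y\in\partial u(x)$. Then $\hat c^x=I(\hat Y^y)$ belongs to $\mathcal A(x)$, every maximizing sequence for $u(x)$ converges to it in measure, and*
$$0\le u(x)-\mathbf U(\hat c^x)=xy+\hat r^y-\langle\hat c^x,\hat Y^y\rangle\le\rho(x).$$
4. *For $x>-\mathcal L$, we have $\rho(x)=\inf\{xy+r:\ y>0,\ (Y,r)\in\mathcal D(y),\ \mathbf V(Y)<\infty\}$.*
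5. *Suppose that $\rho\equiv0$. Then the primal problem has a unique solution whenever $u(x)>-\infty$, and for $x>-\mathcal L$ it is $\hat c^x$. The function $u$ is strictly concave on $(-\mathcal L,\infty)$, and $u(x)/x\to0$ as $x\to\infty$. The function $v$ is finite and $C^1$ on $(0,\infty)$, with $v'(0+)=-\infty$ and $v'(\infty)=\mathcal L$. For $x>-\mathcal L$, $y\in\partial u(x)$ if and only if $x=-v'(y)$.*

Finiteness of $v$ means that dual elements with $\mathbf V(Y)<\infty$ exist for arbitrarily small $y$. By part 4, the condition $\rho\equiv0$ asks that $r$ can be made small at the same time. The two conditions coincide when the upper hedging price is finite.

REMARK 4.1. Part 2 of Theorem 4.2 in Žitković (2005) cannot be kept as it stands, even for bounded endowments. Larsen, Soner and Žitković (2020) showed that $u$ need not be differentiable. Also, $u'(-\mathcal L+)$ can be finite. With constant $S$, logarithmic utility of terminal wealth and $\mathcal E$ of density $2z$ on $(0,1)$, we have $\mathcal L=0$ and $u'(0+)=\mathbb E[1/\mathcal E]=2$.

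4.3. *Necessity.* A *weight* is a bounded optional process $\phi\ge1$. Replacing $U$ by $\phi U$ amounts to a bounded change of discount factor or beliefs.

THEOREM 4.2. *The following are equivalent.*

(a) *$\rho\equiv0$.*

(b) *For every $(x,q)\in\mathcal K$, the family $\{U^+(c):c\in\mathcal A(x,q)\}$ is uniformly integrable.*

(c) *For every $(x,q)\in\mathcal K$ and every weight $\phi$, the primal problem for $\phi U$ has a solution.*

(d) *There is an $x>-\mathcal L$ such that, for every weight $\phi$, the primal problem for $\phi U$ has a solution at $(x,1)$.*

(e) *There is an $\varepsilon>0$ such that, for every weight $\phi\le1+\varepsilon$, the primal problem for $\phi U$ has a solution at every point of $\mathcal K$.*

4.4. *When the slope vanishes.* Consider the condition
$$u_0\text{ is finite on }(0,\infty)\quad\text{and}\quad\lim_{x\to\infty}u_0(x)/x=0.\tag{4.2}$$
By conjugacy, this is the condition of Kramkov and Schachermayer (2003) and Mostovyi (2015) that both value functions without endowment be finite.

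THEOREM 4.3. *We have $\rho\equiv0$ in each of the following cases.*

(i) *There are constants $\gamma\in(0,1)$ and $a_0>0$ such that $aU'(a)\le\gamma U(a)$ whenever $a\ge a_0$ and $U(a)>0$.*

(ii) *Condition (4.2) holds and $\sup_{\mathbb Q\in\mathcal Q}\mathbb E^{\mathbb Q}[\mathcal E]<\infty$.*

(iii) *Condition (4.2) holds and $S$ is continuous.*

*Conversely, if $u_0>-\infty$ on $(0,\infty)$ and $\rho\equiv0$, then (4.2) holds.*

Case (i) is reasonable asymptotic elasticity. Thus the existence and duality statements of Žitković (2005) need neither local boundedness nor any upper hedging price. Case (iii) gives the conclusions of Theorem 4.1 in continuous markets under Mostovyi's condition, with his hedging assumption replaced by finiteness of $\mathcal L$ and of the value.

REMARK 4.2. Except in case (iii), the proofs use the market only through (3.1) and the convexity of $\mathcal Q$. Suppose that $|\mathcal E|$ is dominated by a maximal wealth process. The plans financed by acceptable portfolios are then described by (3.1), with $\mathcal Q$ replaced by the local martingale measures under which that process is a uniformly integrable martingale [Mostovyi (2017), Section 3]. Our results therefore also hold for that class, and case (ii) recovers Mostovyi's existence theorem.

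**5. An example.** Here $\kappa_t=\mathbf 1_{\{t=T\}}$, so a plan is a terminal wealth $g$.

THEOREM 5.1. *Let $U$ be a deterministic utility with $U(\infty)=\infty$ and $\limsup_{a\to\infty}aU'(a)/U(a)=1$. There are a bounded one-dimensional price process and an endowment $\mathcal E\ge0$ such that Assumptions 2.1 and 2.3 and condition (4.2) hold, $v(y)<\infty$ for all $y>0$, and the primal problem has no solution at $x=4$.*

Together with Theorem 4.3(i), this shows that for an unbounded deterministic utility, finiteness of $v$ guarantees existence in all models if and only if the asymptotic elasticity is below one. The proof occupies the rest of this section.

5.1. *Description of the market model.* Let $z\to\infty$ along a sequence with $U(z)\sim zU'(z)$. Fix $K>1$ and put $a=z/K$. By concavity,
$$U(1)+(a-1)U'(a)\le U(a)\le U(z)-(z-a)U'(z)=(1+o(1))\,aU'(z).$$
Since $aU'(a)\ge aU'(z)\to\infty$, both $U(a)/(aU'(a))$ and $U'(Ka)/U'(a)$ tend to $1$. We may therefore choose $a_n\ge2^{n+4}$ with
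$$1\le U(a_n)\le2a_nU'(a_n),\qquad U'(2^{n+2}a_n)\ge(1-1/n)U'(a_n).\tag{5.1}$$
Put $\ell_n=a_n-2^{n+1}-3$, so that $\ell_n\ge a_n/2$.

Let $\Omega=\{A_n,B_n,J_n:n\ge1\}$. The market runs in rounds $n=1,2,\dots$ of two steps each, at deterministic times increasing to $T$, and carries its natural filtration. In round $n$, price moves are measured in ticks of size $2^{-n}/(2+\ell_n)$, which keeps $S$ bounded. Positions are measured in gain per tick.

- At the first step the price moves by $-1$ (outcome $A_n$), by $-2$ (outcome $B_n$), or by $+1$, in which case the round continues.
- At the second step it moves by $+\ell_n$ (outcome $J_n$), or by $-1$, in which case round $n+1$ begins.

The price is constant once an outcome has occurred. The endowment is $\mathcal E=2^n+1$ on $B_n$, and zero on $A_n$ and $J_n$.

The martingale measures of full support correspond to sequences $\beta_n\in(0,1/3)$. The three moves of the first step have conditional probabilities $(1-3\beta_n)/2$, $\beta_n$ and $(1+\beta_n)/2$. At the second step, $J_n$ has conditional probability $1/(1+\ell_n)$. Taking small $\beta_n$ shows that $\mathcal L=0$.

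Let $\mathbb Q^*$ correspond to $\beta_n^*=2^{-n-2}$, and let $m_n$ be its probability of reaching round $n$. Then
$$2^nm_n=2\prod_{j<n}(1+\beta_j^*)\frac{\ell_j}{1+\ell_j}\longrightarrow\theta\in(0,\infty),\qquad\mathbb Q^*[J_n]=\frac{m_{n+1}}{\ell_n}.$$
Define $\hat g=a_n$ on $J_n$, and $\hat g=1$ on $A_n$ and $B_n$. Both $\mathcal E$ and $\hat g$ are $\mathbb Q^*$-integrable. Finally, set
$$\mathbb P[\omega]=y^*\,\mathbb Q^*[\omega]/U'(\hat g(\omega)).$$
By (5.1), $1/U'(a_n)\le U(a_n)/U'(a_n)\le2a_n$. Hence a normalizing constant $y^*>0$ exists, and $U(\hat g)$ is $\mathbb P$-integrable.

5.2. *Finiteness of the dual value function.* Since $y^*Y^{\mathbb Q^*}_T=U'(\hat g)$,
$$\mathbf V(y^*Y^{\mathbb Q^*})=\mathbb E[U(\hat g)]-y^*\mathbb E^{\mathbb Q^*}[\hat g]<\infty.$$
Constant plans have finite utility, so Assumption 2.3 follows from (4.1).

Let $\mathbb Q^k$ use $\beta_n=1/4$ for $n\le k$ and $\beta_n^*$ afterwards. Outside a finite set, $\mathbb Q^k=\Lambda_k\mathbb Q^*$ with a constant $\Lambda_k\ge(10/9)^k$. Thus $\mathbb Q^k\in\mathcal Q$, and $\mathbf V(yY^{\mathbb Q^k})<\infty$ as soon as $y\Lambda_k\ge y^*$. Therefore $v$ is finite on $(0,\infty)$. Since $u_0\le u$, condition (4.2) holds as well.

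5.3. *Absence of an optimizer.* Start with $x=4$. Hold the position $2^n+1$ at the first step of round $n$, and the position $1$ at the second step. By induction, wealth is $2^n+2$ on entering round $n$, and $2^{n+1}+3$ if the second step is reached. Terminal wealth plus endowment equals $\hat g$. The martingale property up to round $n$ gives
$$4=\mathbb E^{\mathbb Q^*}[\hat g-\mathcal E;\text{ round $n$ is not reached}]+m_n(2^n+2).$$
Hence $4+\mathbb E^{\mathbb Q^*}[\mathcal E]-\mathbb E^{\mathbb Q^*}[\hat g]=\theta$. For $g\in\mathcal A(4)$, concavity and (2.1) now yield
$$\mathbb E[U(g)]\le\mathbb E[U(\hat g)]+y^*\mathbb E^{\mathbb Q^*}[g-\hat g]\le\mathbb E[U(\hat g)]+y^*\theta.\tag{5.2}$$
The first inequality is strict if $g\ne\hat g$, and the second is strict if $g=\hat g$. So no plan attains the right-hand side.

To approach it, follow the same portfolio until the second step of round $n$, hold $2^{n+1}+2$ there, and then stop trading. This bounded portfolio finances the plan $g^n$ that equals $\hat g$ on all outcomes before $J_n$, equals $1$ on all later outcomes, and on $J_n$ equals
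$$a_n+(2^{n+1}+1)\ell_n\le2^{n+2}a_n.$$
Using (5.1) and the integrability of $U(\hat g)$, we get
$$\begin{aligned}\mathbb E[U(g^n)]-\mathbb E[U(\hat g)]&\ge\mathbb P[J_n]\,U'(2^{n+2}a_n)(2^{n+1}+1)\ell_n-o(1)\\&\ge(1-1/n)\,y^*m_{n+1}(2^{n+1}+1)-o(1)\longrightarrow y^*\theta.\end{aligned}$$
Thus $u(4)=\mathbb E[U(\hat g)]+y^*\theta$, and the supremum is not attained. $\square$

REMARK 5.1. The conclusion is the same for acceptable portfolios. On passing round $n$, a nonnegative wealth process grows by a factor of at most $\frac32(1+1/\ell_n)$. Since $m_n=O(2^{-n})$, every such process is a $\mathbb Q^*$-martingale, and (5.2) still applies.

## APPENDIX: PROOFS OF THEOREMS 4.1–4.3

Replacing $\mathcal E$ by $\mathcal E-\mathcal L$, $x$ by $x+q\mathcal L$ and $r$ by $r-y\mathcal L$, we assume that $\mathcal L=0$. We write $p(\mathbb Q)=\mathbb E^{\mathbb Q}[\mathcal E]\ge0$.

LEMMA A.1 (Global properties and existence in the dual problem). *Parts 1 and 2 of Theorem 4.1 hold.*

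PROOF. Concavity of $u$, and $u=-\infty$ on $(-\infty,0)$, follow from (3.1). If $u$ is not strictly increasing on $(0,\infty)$, then $u(x+1)=u(x)$ for some $x>0$. For a maximizing sequence $c_n\in\mathcal A(x)$ we have $c_n+1\in\mathcal A(x+1)$, so $U(c_n+1)-U(c_n)\to0$ in $\mathbb L^1$. This forces $c_n\to\infty$ a.e. along a subsequence, contradicting boundedness in measure.

Let $\tilde u(y)=\sup_x[u(x)-xy]$. By (4.1), $\tilde u\le v$. Suppose that $\tilde u(y)<\infty$. We shall find $(Y,r)\in\mathcal D(y)$ with $\mathbf V(Y)+r\le\tilde u(y)$.

Taking successive minima in Proposition 3.1(1), we obtain strictly positive plans $b_n\downarrow0$ with $U(b_n)\in\mathbb L^1$ and
$$\langle b_n,Y^{\mathbb Q}\rangle\le(1+p(\mathbb Q))/n\qquad\text{for all }\mathbb Q\in\mathcal Q.\tag{A.1}$$
The map $c\mapsto c/b_1$ identifies $\mathcal B_n=\{c:b_n\le c\le nb_1\}$ with a weakly compact convex subset of $\mathbb L^2$. On $\mathcal B_n\times\mathcal Q$ define the real-valued function
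$$F(c,\mathbb Q)=\mathbf U(c)-y\langle c,Y^{\mathbb Q}\rangle+yp(\mathbb Q).$$
It is affine in $\mathbb Q$. In $c$ it is concave and, by dominated convergence, norm-continuous, hence weakly upper semicontinuous.

For $c\in\mathcal B_n$ put $x(c)=\sup_{\mathbb Q}[\langle c,Y^{\mathbb Q}\rangle-p(\mathbb Q)]$. Either $x(c)=\infty$ or $c\in\mathcal A(x(c))$. In both cases,
$$\inf_{\mathbb Q}F(c,\mathbb Q)=\mathbf U(c)-yx(c)\le\tilde u(y).$$
By the minimax theorem of Fan (1953), there is $\mathbb Q_n\in\mathcal Q$ with $\sup_{\mathcal B_n}F(\cdot,\mathbb Q_n)\le\tilde u(y)+1/n$.

Let $V_k(z)=\max\{U(a)-az:b_k\le a\le kb_1\}$. These functions are convex and continuous on $[0,\infty)$, and increase to $V$. Pointwise maximization gives
$$\mathbb E_\kappa[V_k(yY^{\mathbb Q_n})]+yp(\mathbb Q_n)\le\tilde u(y)+1/n\qquad\text{for }k\le n.\tag{A.2}$$
Testing with $c=b_2$ and using (A.1) shows that $p(\mathbb Q_n)$ is bounded. Also $\mathbb E_\kappa[Y^{\mathbb Q_n}]\le1$. By the theorem of Komlós (1967), after passing to forward convex combinations, $yY^{\mathbb Q_n}\to Y$ a.e. and $yp(\mathbb Q_n)\to r$. Inequality (A.2) is preserved, and $(Y,r)\in\mathcal D(y)$.

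Since $V_k(z)+b_kz\ge U(b_k)$, Fatou's lemma, (A.1) and (A.2) give
$$\mathbb E_\kappa[V_k(Y)]\le\mathbb E_\kappa[V_k(Y)+b_kY]\le\tilde u(y)-r+(y+r)/k.$$
As $V_1(Y)\in\mathbb L^1$, monotone convergence yields $\mathbf V(Y)+r\le\tilde u(y)$. The minimizing $Y$ is unique by strict convexity of $V$, and then $r=v(y)-\mathbf V(Y)$ is unique too. $\square$

LEMMA A.2 (Maximizing sequences and the slope). *Parts 3 and 4 of Theorem 4.1 hold.*

PROOF. Let $y\in\partial u(x)$. By Lemma A.1, $y>0$ and $u(x)=\mathbf V(\hat Y)+\hat r+xy$, where $(\hat Y,\hat r)$ solves the dual problem at $y$. Every $c\in\mathcal A(x)$ of finite utility therefore satisfies
$$u(x)-\mathbf U(c)=\mathbb E_\kappa\big[V(\hat Y)+c\hat Y-U(c)\big]+\big[xy+\hat r-\langle c,\hat Y\rangle\big].\tag{A.3}$$
The integrand and the last bracket are nonnegative. Along a maximizing sequence $(c_n)$, the integrand thus tends to zero in $\mathbb L^1$.

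Take any subsequence along which it tends to zero a.e. Strict concavity gives $c_n\to I(\hat Y)$ on $\{\hat Y>0\}$, and $c_n\to\infty$ on $\{\hat Y=0\}$. The latter set is null by boundedness in measure. Hence the whole sequence converges in measure to $\hat c=I(\hat Y)$, which lies in the closed set $\mathcal A(x)$. We have $U(\hat c)=V(\hat Y)+\hat c\hat Y\in\mathbb L^1$. Part 3 now follows from (A.3) with $c=\hat c$, and Proposition 3.1(4).

In part 4, the inequality "$\le$" follows from (4.1). Conversely, let $\lambda>1$ and apply Lemma A.1 to the endowment $\lambda\mathcal E$. It gives $y>0$ and $(Y,r)\in\mathcal D(y)$ with
$$u(\lambda x,\lambda)=\mathbf V(Y)+\lambda(xy+r).$$
By (4.1), $\mathbf V(Y)\ge u(x)-(xy+r)$. Hence $xy+r\le[u(\lambda x,\lambda)-u(x)]/(\lambda-1)$, and we let $\lambda\to\infty$. $\square$

LEMMA A.3 (Existence in the primal problem). *Part 5 of Theorem 4.1 holds.*

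PROOF. For $x>0$, existence and uniqueness follow from part 3. If $u(0)>-\infty$, Komlós's theorem gives an a.e. convergent maximizing sequence in $\mathcal A(0)\subseteq\mathcal A(1)$. Its limit is optimal by Proposition 3.1(4), and is unique by strict concavity.

If $u$ were affine on $[x_1,x_2]\subset(0,\infty)$, strict concavity of $U$ would give $\hat c^{x_1}=\hat c^{x_2}$, contradicting $u(x_1)<u(x_2)$. For $x\ge1$ we have $u(1)\le u(x)\le u(x,x)=o(x)$, so $v$ is finite.

Being the conjugate of a strictly concave function, $v$ is $C^1$. The number $-v'(y)\ge0$ is the unique maximizer of $u(x+)-xy$ over $x\ge0$. It is nonincreasing in $y$ and takes every value $x>0$, because each such $x$ has a positive supergradient. The remaining claims follow. $\square$

For Theorem 4.2 we use the inequality of Simons (1972). Let $(\psi_n)$ be a uniformly bounded sequence of real functions on a set $\mathcal B$. Suppose that $\sum_n\beta_n\psi_n$ attains its supremum on $\mathcal B$ whenever $\beta_n\ge0$ and $\sum_n\beta_n=1$. Then
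$$\sup_{\mathcal B}\ \limsup_n\psi_n\ \ge\ \inf\Big\{\sup_{\mathcal B}\psi:\psi\in\operatorname{conv}(\psi_n)\Big\}.$$

LEMMA A.4 (Consequences of stable existence). *Let $\mathcal C$ be regular, and let $b\in\frac12\mathcal C$ satisfy $U(b)\in\mathbb L^1$. Let $\lambda\ge1$ and $\varepsilon>0$. If $\mathbb E_\kappa[\phi U(c)]$ attains its maximum over $c\in\lambda\mathcal C$ for every weight $\phi\le1+\varepsilon$, then*
$$h(\lambda)\ge\mathbf U(b)+(1+\varepsilon)(\lambda-\tfrac12)\rho(\mathcal C).\tag{A.4}$$

PROOF. By Proposition 3.1(3), there are $c_n\in(\lambda-\frac12)\mathcal C$ and disjoint sets $A_n$ with $\mathbb E_\kappa[U(c_n);A_n]\to(\lambda-\frac12)\rho(\mathcal C)$. Put
$$d_n=b+c_n\mathbf 1_{A_n}\in\lambda\mathcal C,\qquad F_n=\bigcup_{k\ge n}A_k,\qquad\psi_n(c)=\mathbf U(c)+\varepsilon\,\mathbb E_\kappa[U(c);F_n].$$
Let $N=\sup_{c\in\lambda\mathcal C}\mathbb E_\kappa[U^+(c)]$, and let $\mathcal B$ consist of those $c\in\lambda\mathcal C$ for which
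$$\mathbb E_\kappa[U^-(c)]\le(1+\varepsilon)(N+\|U(b)\|_1).$$
This set contains every $d_n$. Comparison with $b$ shows that it also contains the maximizer for every weight $\phi\le1+\varepsilon$.

On $\mathcal B$, the $\psi_n$ are uniformly bounded and converge to $\mathbf U\le h(\lambda)$. Fix $j$. A countable convex combination of $(\psi_n)_{n\ge j}$ has the form $\mathbb E_\kappa[\phi U(\cdot)]$ with $\phi=1+\varepsilon\sum_{n\ge j}\beta_n\mathbf 1_{F_n}$, so Simons's inequality applies.

For a finite combination, $\phi=1+\varepsilon$ on $A_n$ for all large $n$. Therefore
$$\liminf_n\mathbb E_\kappa[\phi U(d_n)]\ge\mathbf U(b)-\varepsilon\,\mathbb E_\kappa[|U(b)|;F_j]+(1+\varepsilon)(\lambda-\tfrac12)\rho(\mathcal C).$$
So $h(\lambda)$ is at least the right-hand side. Letting $j\to\infty$ gives (A.4). $\square$

PROOF OF THEOREM 4.2. Proposition 3.1(2) shows that (a) and (b) are equivalent. Under (b), the field $\phi U$ satisfies Assumption 2.3 and (b) as well. Theorem 4.1, applied to the endowment $q\mathcal E$, then gives (c). Clearly (c) implies (d) and (e).

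Under (d), use (A.4) with $\mathcal C=\mathcal A(x)$ and $\lambda=1$, and let $\varepsilon\to\infty$. Under (e), divide (A.4) by $\lambda$ and let $\lambda\to\infty$, which gives $\rho(x)\ge(1+\varepsilon)\rho(x)$. In both cases $\rho(x)=0$. $\square$

LEMMA A.5 (Continuous prices). *If (4.2) holds and $S$ is continuous, then $\rho\equiv0$.*

PROOF. The idea is to switch from a nearly optimal plan to a plan that carries the slope, at the moment when the latter can no longer be paid for in cash.

*Step 1: preparation.* By (4.2), each $\mathcal A(k,0)$, $k>0$, is regular with slope zero. Hence $U^+$ is uniformly integrable over it. Fix $x>0$ and suppose that $\rho=\rho(x)>0$. Choose $\eta>0$, $c\in\mathcal A(x)$ and $b\in\mathcal A(\eta,0)$ with
$$u(x+\eta)<u(x)+\rho/4,\qquad\mathbf U(c)>u(x)-\rho/4,\qquad U(b)\in\mathbb L^1.$$
The field $G(a)=U(b+a)-U(b)$ is nonnegative, concave and zero at $a=0$, hence subadditive. Also $G(c)\in\mathbb L^1$.

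Take $c^n\in\mathcal A(x)$ and disjoint sets $A_n$ as in Proposition 3.1(3). Let $X$ and $X^n$ be the gains processes that finance $c$ and $c^n$. They are continuous. Fix $\mathbb Q\in\mathcal Q$ and let $M_t=\mathbb E^{\mathbb Q}[\mathcal E\mid\mathcal F_t]$. The $\mathbb Q$-supermartingale $x+X^n-C^n$ ends above $-\mathcal E$, so
$$C^n-X^n\le x+M\qquad\text{for all }n.\tag{A.5}$$
Put $\Gamma_t=C_t+\sup_{s\le t}|x+M_s+X_s|$. Choose $k>0$, independently of $n$, with $\mathbb E_\kappa[G(c);\Gamma\ge k]<\rho/4$.

*Step 2: splitting $c^n$.* Let $\tau=\inf\{t:k+X^n_t-X_t<C^n_t\}$, with $\inf\emptyset=\infty$. On $\{\tau\le T\}$, continuity of $X$ and $X^n$ gives
$$C^n_{\tau-}\le k+X^n_\tau-X_\tau\le C^n_\tau.$$
By (A.5), $\Gamma_\tau\ge k$ there. Hence the set $\{\Gamma<k\}$ lies strictly before $\tau$.

Write $c^n=c'+c''$, where $c'=c^n$ before $\tau$ and $c'=0$ after $\tau$. At $\tau$, let $c'$ be the $\mathcal F_\tau$-measurable fraction of $c^n$ that makes $C'_\tau=k+X^n_\tau-X_\tau$. Then $k+(X^n-X)^\tau\ge C'\ge0$ on $[0,T]$, so $c'\in\mathcal A(k,0)$.

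*Step 3: switching.* Define
$$\tilde c=c\mathbf 1_{\{\Gamma<k\}}+c'',\qquad\tilde X=X^\tau+X^n-(X^n)^\tau.$$
The two terms of $\tilde c$ have disjoint supports, and the first consumes at most $k$ in total. On $\{\tau=\infty\}$ we have $x+\tilde X_T+\mathcal E\ge C_T\ge\tilde C_T$. On $\{\tau\le T\}$,
$$x+\tilde X_T+\mathcal E\ge C^n_T+X_\tau-X^n_\tau=C''_T+k\ge\tilde C_T.$$
By optional sampling, $\tilde X_T$ has nonpositive expectation under every measure in $\mathcal Q$. Proposition 2.2 gives $\tilde c\in\mathcal A(x)$, and so $b+\tilde c\in\mathcal A(x+\eta)$. By subadditivity of $G$,
$$\begin{aligned}u(x+\eta)&\ge\mathbf U(b)+\mathbb E_\kappa[G(c);\Gamma<k]+\mathbb E_\kappa[G(c'')]\\&\ge\mathbf U(c)-\rho/4+\mathbb E_\kappa[G(c^n);A_n]-\mathbb E_\kappa[G(c');A_n].\end{aligned}$$
As $n\to\infty$, the third term has lower limit at least $\rho$. The last term tends to zero, because $b+c'\in\mathcal A(k+\eta,0)$ and $\mathbb P_\kappa[A_n]\to0$. Thus $u(x+\eta)\ge u(x)+\rho/2$, contrary to the choice of $\eta$. $\square$

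PROOF OF THEOREM 4.3. In case (i), the function $a\mapsto a^{-\gamma}U^+(a)$ is nonincreasing on $[a_0,\infty)$. Hence $U(\lambda c)\le\lambda^\gamma U^+(c+a_0)$ for $\lambda\ge1$, and $u(\lambda,\lambda)=O(\lambda^\gamma)$ by Proposition 3.1(2).

In case (ii), $u(\lambda,\lambda)\le u_0(\lambda(1+\sup_{\mathcal Q}p))=o(\lambda)$. Case (iii) is Lemma A.5. The converse follows from $u_0(\lambda)\le u(\lambda,\lambda)$. $\square$
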